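# Loop expansion and the bosonic representation for all classical gauge groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a resolution of the identity by normal-ordered loop states for the gauge-invariant Hilbert space of a finite graph with gauge group $U(N)$, $SU(N)$, $O(N)$, $SO(N)$ or $Sp(N)$. It is exact at finite $N$ and diagonal, and its weights are positive. For $SU(2)$ it reduces to the loop expansion of Bianchi, Guglielmon, Hackl and Yokomizo. For larger groups we prove that ordinary multiloops admit no such formula. The obstruction is removed by a finite list of antisymmetrized junctions, each of which is necessary. We obtain the weights in closed form for $SU(3)$, and apply the result to coherent states, heat kernel states and the nonorthogonal Schwinger-boson states of a trivalent $SU(3)$ node.

## I. Introduction

Wilson loops describe the states of a gauge theory in terms of closed lines of flux. They underlie the loop representations of Yang-Mills theory and of quantum gravity [1], and for the classical groups their products span the gauge-invariant Hilbert space $\mathcal H_\Gamma$ of a graph $\Gamma$ [2]. They are also related by Mandelstam identities, so a rule is needed to assign loop amplitudes to a state. Spin networks avoid the redundancy [3], but require an orthonormal basis of intertwiners at every node.

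For $SU(2)$, Bianchi, Guglielmon, Hackl and Yokomizo found such a rule [4]. In the spinor representation [5], the normal-ordered multiloop states $F^\dagger_\Phi|0\rangle$ satisfy

$$
P_\Gamma=\sum_\Phi\frac{F_\Phi^\dagger|0\rangle\langle0|F_\Phi}{\prod_\ell(2j_\ell)!\,\prod_n(J_n+1)!}. \tag{1}
$$

Here $P_\Gamma$ projects onto $\mathcal H_\Gamma$, the sum is over non-repeating multiloops, and $2j_\ell$ and $J_n$ count passages through the link $\ell$ and the node $n$. The corresponding formula for one node is due to Freidel and Hnybida [6]. Since (1) is diagonal, each loop amplitude is a single scalar product.

For larger groups, exact formulas come from Weingarten calculus [7,8]. Combined with the theory of traceless tensors, it has recently led to finite-$N$ expansions of Wilson loop expectations [9,10]. It expresses the gauge projector as a double sum over pairings, with coefficients of both signs. In the bosonic approach to $SU(3)$ [11], the natural loop states already fail to be orthogonal at a trivalent node [12]. We know of no counterpart of (1) for these groups.

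In this paper we prove that, for every classical group and every finite graph,

$$
P_\Gamma=\sum_D p(D)\,|D\rangle\langle D|,\qquad p(D)>0. \tag{2}
$$

A diagram $D$ is a multiloop in which strands crossing a node may be antisymmetrized in groups, called junctions. For $SU(N)$ and $SO(N)$ it may also contain $\epsilon$ tensors. Up to a symmetry factor, $p(D)$ is a product of explicit node weights. There is no restriction on $N$, on the valence or on the representations carried by the links. We also show that junctions can be dispensed with only for $O(1)$, $U(1)$ and $SU(2)$.

Our main tool is the expansion of the one-link integral in elementary symmetric polynomials. For $O(N)$, this expansion and the differential equations that determine it go back to James and Muirhead [13,14]. For $SU(3)$, an equivalent series was found by Eriksson, Svartholm and Skagerstam [15]. We show that its coefficients are positive for all classical groups, and that the Cauchy-Binet formula turns each monomial into a sum of squares of junction tensors. These two facts lead to (2).

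Section II introduces the bosonic representation and the loop states. In Section III we derive the loop expansion and prove that its junctions are necessary. Section IV treats semiclassical states, and Section V the group $SU(3)$. We summarize in Section VI. Two auxiliary results are proved in the appendices.

## II. Bosonic representation for classical groups

In this section we attach oscillators to the links, relate them to the holonomy representation, and define the states $|D\rangle$.

### A. Groups, graphs and oscillators

Let $G$ be one of the following compact groups, acting on $V=\mathbb C^N$.

| $G$ | $\mathbb F$ | $r$ | $\theta$ | allowed $q$ |
|---|---|---|---|---|
| $U(N)$ | $\mathbb C$ | $N$ | $1$ | $0$ |
| $SU(N)$, $N\ge3$ | $\mathbb C$ | $N$ | $1$ | $0,1,2,\dots$ |
| $O(N)$ | $\mathbb R$ | $N$ | $1/2$ | $0$ |
| $SO(N)$, $N\ge3$ | $\mathbb R$ | $N$ | $1/2$ | $0,1$ |
| $Sp(N)$, $N$ even | $\mathbb H$ | $N/2$ | $2$ | $0$ |

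Each consists of $r\times r$ unitary matrices over $\mathbb F$, and $2\theta=\dim_{\mathbb R}\mathbb F$. The integer $q$ will count $\epsilon$ tensors at a node. We regard $SU(2)$ as $Sp(2)$ and $SO(2)$ as $U(1)$. Let $\omega$ be the standard symplectic matrix for $Sp(N)$, and the identity matrix otherwise.

Let $\Gamma$ be a finite oriented graph with $L$ links. A gauge transformation acts on the holonomy of a link with source $s$ and target $t$ by $h\mapsto g_thg_s^{-1}$. We write $P_\Gamma$ for the orthogonal projector of $L^2(G^L)$ onto the invariant subspace $\mathcal H_\Gamma$. Haar measures have total mass one.

To each link we attach an $N\times N$ matrix of oscillators, described by Bargmann variables $M_{AB}$. For $U(N)$ and $SU(N)$ we add a second matrix $\tilde M$. Symbols with a tilde are to be omitted for the other groups. The Fock space $\mathcal B$ of the link has reproducing kernel $\exp(\operatorname{tr}MM'^\dagger+\operatorname{tr}\tilde M\tilde M'^\dagger)$. Gauge transformations act unitarily on it through

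$$
\begin{aligned}
&M\mapsto g_tM\bar g_s^{T},\quad \tilde M\mapsto\bar g_t\tilde Mg_s^T &&(\mathbb F=\mathbb C),\\
&M\mapsto g_tMg_s^T &&(\mathbb F=\mathbb R,\mathbb H).
\end{aligned} \tag{3}
$$

### B. Normal ordering and the holonomy representation

A polynomial $f\in\mathcal B$ defines a function $f|_G$ of the holonomy through the substitution

$$
M=h\omega,\qquad \tilde M=\bar h, \tag{4}
$$

which is compatible with (3).

Set $\rho=V\oplus\bar V$ if $\mathbb F=\mathbb C$, and $\rho=V$ otherwise. This representation is faithful and self-conjugate, so every irreducible representation $\lambda$ occurs in some $\rho^{\otimes k}$. Let $k(\lambda)$ be the least such $k$, let $f_\lambda$ be the multiplicity of $\lambda$ in $\rho^{\otimes k(\lambda)}$, and let $d_\lambda=\dim\lambda$. Denote by $\Pi_\lambda$ the projector of $L^2(G)$ onto the matrix elements of $\lambda$. We define the normal-ordering map by

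$$
\mathcal Nf=\sum_\lambda\sqrt{\nu_\lambda}\;\Pi_\lambda\big(f^{(k(\lambda))}\big|_G\big),\qquad \nu_\lambda=\frac{d_\lambda\,k(\lambda)!}{f_\lambda}, \tag{5}
$$

where $f^{(k)}$ is the part of $f$ of degree $k$. From a product of $k$ holonomies, $\mathcal N$ keeps the representations that cannot be produced with fewer factors. This is a version of the classical harmonic projection [16]. The relation between such projections and Wick products is also discussed in [9].

**Proposition 1.** *The map $\mathcal N:\mathcal B\to L^2(G)$ intertwines gauge transformations and satisfies $\mathcal N\mathcal N^\dagger=1$.*

*Proof.* The first claim holds because the grading, the substitution (4) and the $\Pi_\lambda$ are all equivariant. Let $\mathrm{res}_k$ denote the substitution (4) on homogeneous polynomials of degree $k$. Restricting their reproducing kernel to $G$, we see that $\mathrm{res}_k\mathrm{res}_k^\dagger$ has integral kernel $\chi_\rho(hh'^{-1})^k/k!$. Convolution with the character $\chi_\lambda$ is $\Pi_\lambda/d_\lambda$. Hence

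$$
\mathrm{res}_k\mathrm{res}_k^\dagger=\sum_\lambda\frac{\operatorname{mult}(\lambda,\rho^{\otimes k})}{k!\,d_\lambda}\,\Pi_\lambda. \tag{6}
$$

For $k=k(\lambda)$ the coefficient is $1/\nu_\lambda$. Distinct degrees are orthogonal in $\mathcal B$, so $\mathcal N\mathcal N^\dagger=\sum_\lambda\Pi_\lambda=1$. ∎

Thus $\mathcal N^\dagger$ embeds $L^2(G)$ isometrically in the bosonic space. By (6), a homogeneous polynomial is annihilated by $\mathcal N$ exactly when it agrees on $G$ with a polynomial of lower degree. Such polynomials span an ideal. It follows that the creation operators $a^\dagger=\mathcal NM\mathcal N^\dagger$ and $\tilde a^\dagger=\mathcal N\tilde M\mathcal N^\dagger$ have commuting entries, and that $\mathcal Nf=f(a^\dagger,\tilde a^\dagger)|0\rangle$, where $|0\rangle$ is the constant function. From now on $\mathcal N$ also denotes the tensor product of these maps over the links.

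### C. Junctions, routings and diagrams

A *strand* on a link is a factor $M_{AB}$ or $\tilde M_{AB}$. Its indices are its two *ends*, $A$ at the target and $B$ at the source. An end is positive if (3) acts on it by $g$, and negative if it acts by $\bar g$. For $\mathbb F\neq\mathbb C$ all ends are positive.

Let $E=E_+\cup E_-$ be the set of ends at a node. We describe a tensor with these indices as a multilinear function of vectors $z_i\in\mathbb C^N$, $i\in E$. A *junction of size $a$* occupies $2a$ ends and is defined as follows.

- For $\mathbb F=\mathbb C$, it is a pair of $a$-element sets $I\subset E_+$, $J\subset E_-$. Its tensor is $\det(z_i^Tz_j)_{i\in I,j\in J}$.
- For $\mathbb F=\mathbb R$, it is an unordered pair of disjoint $a$-element sets $I,J\subset E$, with the same tensor.
- For $\mathbb F=\mathbb H$, it is a $2a$-element set $I\subset E$. Its tensor is $\operatorname{Pf}(z_i^T\omega z_j)_{i,j\in I}$.

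A junction of size one is a *wedge*, which joins two strands. A larger junction is a signed sum of products of wedges. For $SU(N)$ and $SO(N)$ we also allow *baryons*. A baryon is a set of $N$ ends of equal sign, with tensor $\det(z_{i_1},\dots,z_{i_N})$.

Extending the terminology of [4], a *node routing* is a collection of junctions of sizes at most $r$ and of $q$ baryons that uses every end once. The number $q$ is restricted as in the table, and all baryons at a node must have the same sign. The *type* of the routing is $(\mu,q)$, where the partition $\mu$ lists the junction sizes. The product of the tensors is a real invariant tensor $T_R$. It is defined up to a sign, which cancels in all our formulas.

A *routing* $R$ of $\Gamma$ consists of $k_\ell$ labeled strands $M_\ell$ and $\tilde k_\ell$ labeled strands $\tilde M_\ell$ on each link, together with a node routing $R_n$ at each node. Contracting the strands with the tensors $T_{R_n}$ gives a gauge-invariant polynomial $W_R$.

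The strands can be relabeled by a group of order $\mathbf k!=\prod_\ell k_\ell!\,\tilde k_\ell!$, and this changes $W_R$ at most by a sign. A *diagram* $D$ is an orbit of this group, and $\operatorname{Aut}D$ is the stabilizer of one of its routings. The state of the diagram is

$$
|D\rangle=\mathcal NW_D=W_D(a^\dagger,\tilde a^\dagger)|0\rangle\in\mathcal H_\Gamma. \tag{7}
$$

If $D$ contains only wedges, then $W_D|_G$ is a product of Wilson loops, up to a sign. Any state (7) without baryons is therefore a signed sum of normal-ordered multiloops.

A loop that retraces a link immediately contains one of the factors $M^T\tilde M$, $M\tilde M^T$ if $\mathbb F=\mathbb C$, and one of $M^T\omega M$, $M\omega M^T$ otherwise. These are constant on $G$, so $\mathcal N$ annihilates the loop. The retracing identity is thus eliminated, as it is in [4].

## III. Loop expansion of the projector

We begin by defining the weights and stating the main result. Write $m_a(\sigma)$ for the number of parts equal to $a$ in a partition $\sigma$. For a parameter $c\ge\theta r$, define numbers $v_c$ on partitions with parts at most $r$ by $v_c(\emptyset)=1$ and

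$$
\begin{aligned}
&\big[c-(p-1)\theta+m_p(\sigma)\big]\,v_c(\sigma\cup\{p\})\\
&\qquad=\delta_{p1}v_c(\sigma)+\sum_{\substack{1\le a,b<p\\ a+b\ge p}}m_{a+b-p}(\sigma)\;v_c\big((\sigma\setminus\{a+b-p\})\cup\{a,b\}\big).
\end{aligned} \tag{8}
$$

Here $1\le p\le r$, all parts of $\sigma$ are at most $p$, and the sum is over ordered pairs. By convention $m_0=1$, and removing a part $0$ has no effect.

Each step of (8) either lowers the total size or removes a largest part in favor of smaller ones, so the recursion terminates. The bracket is at least $\theta$. The right-hand side has nonnegative coefficients, and at least one is positive. By induction, $v_c(\mu)>0$ for all $\mu$.

The weight of a node routing of type $(\mu,q)$ is

$$
w(\mu,q)=\eta(\mu)\,q!\,\kappa_q\,v_{\theta r+q}(\mu),\qquad \kappa_q=\prod_{i=0}^{N-1}\frac{i!}{(i+q)!}, \tag{9}
$$

where $\eta(\mu)=\prod_{a\in\mu}2^{1-2a}$ for $\mathbb F=\mathbb R$, and $\eta=1$ otherwise.

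**Theorem.** *For every group in the table and every finite graph,*

$$
\boxed{\;P_\Gamma=\sum_Dp(D)\,|D\rangle\langle D|,\qquad p(D)=\frac{\prod_nw(\mu_n,q_n)}{|\operatorname{Aut}D|}>0.\;} \tag{10}
$$

*Only finitely many diagrams contribute for given representations on the links, and the sum converges strongly.*

When no part of $\mu$ exceeds three, the recursion has the solution (Appendix B)

$$
v_c(\mu)=\frac{(s+2c-2\theta-1)_{m_3}}{(c)_s\,(c-\theta)_{m_2+2m_3}\,(c-2\theta)_{m_3}},\qquad s=m_1+2m_2+3m_3, \tag{11}
$$

with $(x)_m=x(x+1)\cdots(x+m-1)$. This gives all the weights when $r\le3$, in particular for $U(3)$, $SU(3)$, $SO(3)$, $Sp(4)$ and $Sp(6)$.

We prove the theorem first at one node and then on the whole graph.

### A. Routing representation at a node

Introduce the formal series

$$
F_c(e_1,\dots,e_r)=\sum_\mu v_c(\mu)\prod_{a=1}^r\frac{e_a^{m_a(\mu)}}{m_a(\mu)!}. \tag{12}
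$$

Let $G_0$ be the full unitary group over $\mathbb F$, that is, $U(N)$, $O(N)$ or $Sp(N)$.

**Proposition 2.** *Let $S$ be an $r\times r$ matrix over $\mathbb F$, and let $e_a$ be the elementary symmetric polynomials in the eigenvalues of $S^\dagger S$. Take an integer $q\ge0$ for $\mathbb C$, $q\in\{0,1\}$ for $\mathbb R$, and $q=0$ for $\mathbb H$. Then, degree by degree in $S$,*

$$
\int_{G_0}dg\,(\det g)^{-q}\,e^{2\operatorname{Re}\operatorname{tr}gS}=\kappa_q\,(\det\zeta S)^q\,F_{\theta r+q}(e), \tag{13}
$$

*where $\zeta=2$ for $\mathbb R$ and $\zeta=1$ otherwise.*

The proof is in Appendix A. We use it to evaluate the projector onto invariant tensors,

$$
P_E=\int_Gdg\;g^{\otimes E_+}\otimes\bar g^{\otimes E_-}.
$$

**Proposition 3.** *For any set of ends $E$,*

$$
P_E=\sum_Rw(\mu_R,q_R)\,|T_R\rangle\langle T_R|, \tag{14}
$$

*where the sum runs over the node routings of $E$.*

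*Proof.* Each homogeneous part of (13) is a polynomial identity, so it can be complexified. For complex $N\times N$ matrices $A$ and $B$ we obtain

$$
\int_{G_0}dg\,(\det g)^{-q}\,e^{\operatorname{tr}gA+\operatorname{tr}g^{-1}B}=\kappa_q(\det A)^qF_{\theta r+q}(e), \tag{15}
$$

where $B=0$ unless $\mathbb F=\mathbb C$, and

$$
\sum_{a=0}^re_at^a=\begin{cases}\det(1+tAB)&\mathbb F=\mathbb C,\\ \det(1+tAA^T/4)&\mathbb F=\mathbb R,\\ \det(1+tA\omega^{-1}A^T\omega)^{1/2}&\mathbb F=\mathbb H.\end{cases}
$$

In the last case we used the complex form $A$ of a quaternionic matrix $S$. It satisfies $A^\dagger=\omega^{-1}A^T\omega$, its trace is $2\operatorname{Re}\operatorname{tr}S$, and each eigenvalue of $S^\dagger S$ occurs twice in $A^\dagger A$.

Now attach two vectors $y_i,z_i$ to each end and set

$$
A=\sum_{i\in E_+}z_iy_i^T,\qquad B=\sum_{i\in E_-}y_iz_i^T.
$$

The exponent in (15) becomes $\sum_{E_+}y_i^Tgz_i+\sum_{E_-}y_i^T\bar gz_i$. Put $\mathcal Y_{ij}=y_i^T\omega y_j$ and $\mathcal Z_{ij}=z_i^T\omega z_j$. The Cauchy-Binet formula and its Pfaffian analogue give

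$$
e_a=\begin{cases}\sum_{I\subset E_+,\,J\subset E_-}\det\mathcal Y_{IJ}\,\det\mathcal Z_{IJ}&\mathbb F=\mathbb C,\\[2pt] 4^{-a}\sum_{I,J\subset E}\det\mathcal Y_{IJ}\,\det\mathcal Z_{IJ}&\mathbb F=\mathbb R,\\[2pt] \sum_{I\subset E,\,|I|=2a}\operatorname{Pf}\mathcal Y_I\,\operatorname{Pf}\mathcal Z_I&\mathbb F=\mathbb H,\end{cases} \tag{16}
$$

with $|I|=|J|=a$ in the first two lines. The Pfaffian analogue is the identity $\det(1-t\mathcal Y\mathcal Z)=\big(\sum_It^{|I|/2}\operatorname{Pf}\mathcal Y_I\operatorname{Pf}\mathcal Z_I\big)^2$ for antisymmetric matrices, where $I$ runs over subsets of even size [17]. Similarly,

$$
\det A=\sum_{I\subset E_+,\ |I|=N}\det(y_i)_{i\in I}\,\det(z_i)_{i\in I}. \tag{17}
$$

We extract from (15) the part that is linear in every $z_i$. On the left this is the contraction of $\int_{G_0}dg\,(\det g)^{-q}g^{\otimes E_+}\otimes\bar g^{\otimes E_-}$ with the $y_i$ and $z_i$.

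On the right, we choose one term of (16) or (17) from each factor of $(\det A)^q\prod_ae_a^{m_a}$, using every end exactly once. Such a choice is a node routing $R$ of type $(\mu,q)$, and it contributes $T_R(y)T_R(z)$. Each routing arises from $q!\prod_am_a!$ orderings of the factors. For $\mathbb F=\mathbb R$, each junction arises from both $(I,J)$ and $(J,I)$, and so carries an extra factor $2\cdot4^{-a}$. The total coefficient of $T_R(y)T_R(z)$ is therefore (9).

For $G=G_0$ we take $q=0$ and are done. For $SO(N)$ we use $\int_{SO(N)}dg=\int_{O(N)}dg\,(1+\det g)$ and add the results for $q=0$ and $q=1$.

For $SU(N)$, both sides of (14) vanish unless $|E_+|-|E_-|=\pm Nq$ for an integer $q\geq 0$. Complex conjugation exchanges $E_+$ and $E_-$, so we may take the upper sign. The integrand $(\det g)^{-q}g^{\otimes E_+}\otimes\bar g^{\otimes E_-}$ is then invariant under the center of $U(N)$. Its integral over $U(N)$ thus equals $P_E$. ∎

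### B. Diagram representation

Let $K$ be the projector onto gauge-invariant states in $\mathcal B^{\otimes L}$. Its Bargmann kernel is the gauge average of the reproducing kernel. Expanding the exponentials, we find

$$
K(M,M')=\sum_{\mathbf k}\frac1{\mathbf k!}\Big\langle M'^{\otimes\mathbf k}\Big|\bigotimes_nP_{E_n}\Big|M^{\otimes\mathbf k}\Big\rangle.
$$

Here $M^{\otimes\mathbf k}=\bigotimes_\ell M_\ell^{\otimes k_\ell}\otimes\tilde M_\ell^{\otimes\tilde k_\ell}$ has one index for each end, and $E_n$ is the set of ends at the node $n$. Inserting (14) at every node gives

$$
K=\sum_R\frac{\prod_nw(\mu_n,q_n)}{\mathbf k!}\,|W_R\rangle\langle W_R|=\sum_Dp(D)\,|W_D\rangle\langle W_D|, \tag{18}
$$

because the diagram $D$ consists of $\mathbf k!/|\operatorname{Aut}D|$ routings.

By Proposition 1, $\mathcal NK\mathcal N^\dagger=P_\Gamma\mathcal N\mathcal N^\dagger=P_\Gamma$. Applying this to (18) yields (10). A state $|D\rangle$ contains only representations with $k(\lambda_\ell)=k_\ell+\tilde k_\ell$. The sum therefore splits into finite sums supported on mutually orthogonal subspaces, and converges strongly. This completes the proof of the theorem. ∎

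We add three remarks.

**Reduction to $SU(2)$.** Here $r=1$ and $c=2$. Only wedges occur, and a node with $J$ wedges has weight $1/(2)_J=1/(J+1)!$. In degree $2j$, consider the Schwinger substitution $M_{AB}\to a^\dagger_{tA}a^\dagger_{sB}$, divided by $\sqrt{(2j)!}$. Like $\mathcal N$, it is an equivariant map onto the spin-$j$ states of the link. The representation $(j,j)$ occurs once in this degree, and both maps preserve the norm of its highest vector $M_{11}^{2j}$. They therefore agree up to a phase, and (18) gives

$$
P_\Gamma=\sum_R\frac{F_R^\dagger|0\rangle\langle0|F_R}{\prod_\ell[(2j_\ell)!]^2\prod_n(J_n+1)!}.
$$

This is the routing form of (1) obtained in [4].

**Truncations.** For a normalized $\psi\in\mathcal H_\Gamma$, the numbers $p(D)|\langle D|\psi\rangle|^2$ form a probability distribution. Let $\psi_{\mathcal D}$ be the expansion of $\psi$ restricted to any set $\mathcal D$ of diagrams. The omitted part $O$ of (10) satisfies $0\le O\le1$, so $O^2\le O$ and

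$$
\|\psi-\psi_{\mathcal D}\|^2\le1-\sum_{D\in\mathcal D}p(D)|\langle D|\psi\rangle|^2. \tag{19}
$$

The error is thus bounded using the retained amplitudes alone.

**Relation to Weingarten calculus.** For $U(N)$, let $|\sigma\rangle$ be the product of wedges defined by a bijection $\sigma:E_+\to E_-$. Expanding the determinants in (14) gives $P_E=\sum_{\sigma,\tau}\mathrm W(\sigma^{-1}\tau)|\sigma\rangle\langle\tau|$, with

$$
\mathrm W(\gamma)=\operatorname{sgn}(\gamma)\sum_\pi v_N(\text{block sizes of }\pi). \tag{20}
$$

The sum is over set partitions of $E_+$ whose blocks are unions of cycles of $\gamma$ and have at most $N$ elements. For $|E_+|\le N$ the $|\sigma\rangle$ are independent, so $\mathrm W$ is the Weingarten function. As a check, (11) gives $v_N(2)=1/[N(N^2-1)]$ and $v_N(3)=2/[N(N^2-1)(N^2-4)]$. These are the known absolute values for a single cycle of length two and three [7].

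### C. Necessity of junctions and uniqueness of the weights

The tensors $T_R$ are linearly dependent, and one might hope to omit some types by changing the weights of the others. This is impossible.

**Proposition 4.** *Suppose that $P_E=\sum_Ru(R)|T_R\rangle\langle T_R|$ with arbitrary complex coefficients. Then, for each type $(\mu,q)$ of routing of $E$, the mean of $u(R)$ over the routings of that type is $w(\mu,q)$.*

*Proof.* Permutations of the ends that preserve their signs commute with $P_E$ and act transitively on the routings of each type. Averaging over them replaces $u(R)$ by its mean $u_0(\mu,q)$. We subtract (14) and reverse the counting in the proof of Proposition 3. This shows that the homogeneous polynomial

$$
\sum_{\mu,q}\frac{u_0(\mu,q)-w(\mu,q)}{\eta(\mu)\,q!}\,(\det A)^q\prod_a\frac{e_a^{m_a}}{m_a!}
$$

has no part linear in every $z_i$. (For negative baryons, replace $\det A$ by $\det B$.) That part is the full polarization of the polynomial, evaluated on arbitrary matrices of rank one. Such matrices span, so the polynomial is zero.

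The value of $q$ is fixed by $E$, except for $SO(N)$, where the two values are separated by their parity under a reflection. Since $e_1,\dots,e_r$ are algebraically independent, every coefficient vanishes. ∎

Now let $\Gamma$ have one node and $a$ links, with $a\le r$. Consider the sector in which every link carries $V$. Only diagrams with a single strand $M$ on each link overlap this sector, and $\mathcal N$ is isometric on their polynomials. A diagonal resolution of the identity on $\Gamma$ therefore restricts to a diagonal formula for $P_E$ with $2a$ ends. Since $w((a),0)>0$, Proposition 4 forces it to contain a junction of size $a$.

In particular, if $r\ge2$, no choice of weights makes the multiloop states resolve the identity on the figure-eight graph. An expansion of the form (1) exists on all graphs precisely when $r=1$, that is, for $O(1)$, $U(1)$ and $SU(2)$.

## IV. Coherent and heat kernel states

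In this section we extend to all classical groups two of the applications made in [4].

### A. Coherent states

A coherent state of the link oscillators is $\Psi_Z=\exp\sum_\ell\operatorname{tr}(Z_\ell^\dagger M_\ell+\tilde Z_\ell^\dagger\tilde M_\ell)$. The reproducing property gives $\langle W_D|\Psi_Z\rangle=\overline{W_D(Z)}$. Using $P_\Gamma\mathcal N=\mathcal NK$ and (18), its projection to $\mathcal H_\Gamma$ is

$$
P_\Gamma\mathcal N\Psi_Z=\sum_Dp(D)\,\overline{W_D(Z)}\,|D\rangle. \tag{21}
$$

Each amplitude is obtained by evaluating the diagram on the classical data.

### B. Heat kernel states

For representations $\boldsymbol\lambda=(\lambda_\ell)$ with $k(\lambda_\ell)=k_\ell+\tilde k_\ell$, let $W_D^{\boldsymbol\lambda}=\prod_\ell\Pi_{\lambda_\ell}(W_D|_G)$. The projectors $\Pi_{\lambda_\ell}$ commute with $P_\Gamma$, so (10) can be written entirely in the holonomy representation:

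$$
P_\Gamma=\sum_{D,\boldsymbol\lambda}p(D)\Big(\prod_\ell\nu_{\lambda_\ell}\Big)|W_D^{\boldsymbol\lambda}\rangle\langle W_D^{\boldsymbol\lambda}|. \tag{22}
$$

A heat kernel state [18] is labeled by elements $H_\ell$ of the complexified group and by widths $t_\ell>0$. Writing $C_\lambda$ for the quadratic Casimir, it is

$$
\psi_H(h)=\prod_\ell\sum_\lambda d_\lambda e^{-t_\ell C_\lambda}\operatorname{tr}\big[\lambda(H_\ell)^\dagger\lambda(h_\ell)\big].
$$

Schur orthogonality and (22) give

$$
P_\Gamma\psi_H=\sum_{D,\boldsymbol\lambda}p(D)\Big(\prod_\ell\nu_{\lambda_\ell}e^{-t_\ell C_{\lambda_\ell}}\Big)\overline{W_D^{\boldsymbol\lambda}(H)}\;W_D^{\boldsymbol\lambda}, \tag{23}
$$

where $W_D^{\boldsymbol\lambda}$ is continued holomorphically to $H$.

## V. The loop expansion for $SU(3)$

### A. Weights on an arbitrary graph

For $SU(3)$, the representation with Dynkin labels $(k,\tilde k)$ first occurs in degree $k+\tilde k$. It occurs once in $V^{\otimes k}\otimes\bar V^{\otimes\tilde k}$, and all other components of that product have a smaller sum of labels. A diagram therefore fixes the representation on each link, and $f_\lambda=\binom{k+\tilde k}{k}$. From (5), (9) and (11), the link and node factors in (22) are

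$$
\begin{aligned}
\nu_{(k,\tilde k)}&=\tfrac12(k+1)!\,(\tilde k+1)!\,(k+\tilde k+2),\\[2pt]
w(\mu,q)&=\frac{2\,q!\,(s+2q+3)_{m_3}}{(s+q+2)!\,(m_2+2m_3+q+1)!\,(m_3+q)!}.
\end{aligned} \tag{24}
$$

### B. The trivalent node

At a trivalent node, the result can be expressed in the Schwinger-boson monomials used in [11,12]. Each leg $i=1,2,3$ carries a triplet and an antitriplet of oscillators, with Bargmann variables $z_i$ and $\tilde z_i$. Define

$$
L_{ij}=z_i^T\tilde z_j,\qquad \Delta=\det(z_1,z_2,z_3),\qquad\tilde\Delta=\det(\tilde z_1,\tilde z_2,\tilde z_3).
$$

Let $Q$ project onto the traceless states, which form the orthogonal complement of the ideal generated by the $L_{ii}$. The monomial states are

$$
|\mathbf n,b,\tilde b\rangle=Q\Big(\Delta^b\tilde\Delta^{\tilde b}\prod_{i\ne j}L_{ij}^{n_{ij}}\Big).
$$

They are not orthogonal. Nevertheless, the projector onto traceless invariant states is diagonal in them:

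$$
P=\sum_{\mathbf n,b,\tilde b}C(\mathbf n,b,\tilde b)\,|\mathbf n,b,\tilde b\rangle\langle\mathbf n,b,\tilde b|. \tag{25}
$$

To give the coefficients, put $m=\min(b,\tilde b)$, $q=|b-\tilde b|$, $n=\sum n_{ij}$ and $s=n+3m$. Introduce the polynomials

$$
X=\sum_{i\neq j}x_{ij},\qquad Y=\sum_{i<j}x_{ij}x_{ji}+\sum_{i,j,k\ \text{distinct}}x_{ij}x_{jk}.
$$

Then

$$
C=\frac{2\,(s+2q+3)_m}{m!\,(m+q)!\,(s+q+2)!}\;[x^{\mathbf n}]\sum_{0\le k\le n/2}\frac{X^{n-2k}\,Y^k}{(n-2k)!\,k!\,(k+2m+q+1)!}, \tag{26}
$$

where $[x^{\mathbf n}]$ extracts the coefficient of $\prod x_{ij}^{n_{ij}}$.

To prove this, note that the Bargmann kernel of the Gauss projector is $\int_{SU(3)}dg\,e^{\operatorname{tr}gA+\operatorname{tr}g^{-1}B}$. Here $A$ and $B$ are built as in Section III A from three ends of each sign, and the vectors $y$ are the conjugates of the primed variables. This kernel is the sum of (15) over $q\ge0$, plus the terms with $A$ and $B$ exchanged for $q>0$. We now keep all orders.

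The projector $Q$ commutes with gauge transformations. Applying it on both sides lets us set $L_{ii}=L'_{ii}=0$. Every $2\times2$ minor of a $3\times3$ matrix with zero diagonal is a single monomial, up to a sign. With $x_{ij}=L_{ij}\overline{L'_{ij}}$, Eq. (16) therefore gives $e_1=X$ and $e_2=Y$. Moreover,

$$
\det A=\Delta\overline{\Delta'},\qquad \det B=\tilde\Delta\overline{\tilde\Delta'},\qquad e_3=\det A\det B.
$$

Every term of the kernel is thus a monomial times the conjugate of the same monomial in the primed variables. Inserting the weights (24) gives (25) and (26).

The first degenerate sector has an octet on each leg. Let $|+\rangle$ and $|-\rangle$ be the states of $L_{12}L_{23}L_{31}$ and $L_{21}L_{32}L_{13}$. The state of $\Delta\tilde\Delta=\det L$ is their sum. Equation (26) assigns these three states the weights $1/24$, $1/24$ and $1/60$. The inverse Gram matrix of $|\pm\rangle$ is therefore

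$$
\frac1{120}\begin{pmatrix}7&2\\2&7\end{pmatrix}.
$$

The cosine of the angle between the two states is $-2/7$, in agreement with the direct calculation in [12].

## VI. Conclusion

We have extended the loop expansion of [4] from $SU(2)$ to all compact classical groups. The resolution of the identity (10) is diagonal and positive, and it holds at every finite $N$ on every finite graph. It uses neither a basis of intertwiners nor the inversion of a Gram matrix.

The additional ingredient is the antisymmetrized junction. A group of $r\times r$ unitary matrices over $\mathbb R$, $\mathbb C$ or $\mathbb H$ requires junctions of all sizes $1,\dots,r$. These suffice, together with baryons for $SU(N)$ and $SO(N)$. The node weights are unique among those that depend only on the type of the routing. They are given by the finite recursion (8) in general, and by the product formula (11) for $r\le3$. The simplicity of the $SU(2)$ expansion is explained by $r=1$.

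The construction does not cover the exceptional groups, or spinor representations of $\mathrm{Spin}(N)$ beyond the isomorphisms of low rank. Proposition 1 and the argument of Section III B apply to any compact matrix group, so the remaining problem in those cases is to find an analogue of Proposition 3.

## Appendix A: The one-link integral

We prove Proposition 2. For $\mathbb F=\mathbb R$, the differential system (A4) below is the one studied in [13,14]. We derive it for the three fields together, including the determinant factor. All identities are read degree by degree.

**Form of the integral.** Call the left-hand side of (13) $Z(S)$. Invariance of the measure gives $Z(gSg')=(\det gg')^qZ(S)$ for $g,g'\in G_0$.

Restrict to $S=\operatorname{diag}(s_1,\dots,s_r)$, with complex entries for $\mathbb F=\mathbb C$ and real entries otherwise. Taking $g$ diagonal shows that $Z$ is $(s_1\cdots s_r)^q$ times a series in $x_i=|s_i|^2$. Conjugation by permutation matrices shows that this series is symmetric. By the singular value decomposition,

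$$
Z(S)=(\det S)^qF(e_1,\dots,e_r)
$$

for all $S$, where $F$ is a formal series.

**Constant term.** For $q=0$ we have $F(0)=1$. For $\mathbb F=\mathbb C$, the part of $Z$ holomorphic in $S$ is $\int dg\,(\det g)^{-q}e^{\operatorname{tr}gS}=F(0)(\det S)^q$. The operator $\det(\partial/\partial S)$ lowers $q$ by one in the integral. Cayley's identity [19] states that

$$
\det(\partial/\partial S)(\det S)^q=(q)_N(\det S)^{q-1}.
$$

Hence $F(0)=\prod_{k=1}^q1/(k)_N=\kappa_q$. For $\mathbb F=\mathbb R$ and $q=1$, applying the same operator at $S=0$ gives $2^N=N!\,F(0)$. In every case $F(0)=\zeta^{Nq}\kappa_q$.

**Differential equations.** The columns of $g$ are unit vectors. Therefore

$$
\tfrac14\nabla_i^2Z=Z, \tag{A1}
$$

where $\nabla_i^2$ is the Euclidean Laplacian in the $i$-th row of $S$.

Start from a diagonal $S$ with distinct positive entries, and replace its $i$-th row by $\xi\in\mathbb F^r$. Put $u_k=|\xi_k|^2$. Conjugation by a diagonal unitary matrix makes $\xi$ real, and the determinant formula for a rank-one update gives

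$$
\sum_ae_at^a=\prod_{k\ne i}(1+tx_k)\,\Big[1+tu_i+\sum_{k\ne i}\frac{tu_k}{1+tx_k}\Big].
$$

Thus each $e_a$ is affine in the $u_k$. Let $\hat e_a$ be the elementary symmetric polynomials in the $x_k$ with $k\ne i$. Then

$$
\frac{\partial e_a}{\partial u_i}=\hat e_{a-1},\qquad\sum_{k\ne i}\frac{\partial e_a}{\partial u_k}=(r-a)\,\hat e_{a-1}.
$$

On a function of $u_k$, one quarter of the Laplacian in $\xi_k$ acts as $u_k\partial_{u_k}^2+\theta\partial_{u_k}$. The prefactor $(\det S)^q$ is a constant times $\xi_i^q$, which is harmonic and homogeneous of degree $q$. Its effect is to replace $\theta$ by $\theta+q$ for $k=i$.

We evaluate (A1) at $u_i=x_i$ and $u_k=0$ for $k\neq i$. With $c=\theta r+q$ and $\partial_a=\partial/\partial e_a$, the result is

$$
\sum_{a,b=1}^rx_i\hat e_{a-1}\hat e_{b-1}\,\partial_a\partial_bF+\sum_{a=1}^r\big[c-(a-1)\theta\big]\hat e_{a-1}\,\partial_aF=F. \tag{A2}
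$$

Set $e_0=\hat e_0=1$, and let these polynomials vanish when their index is out of range. For $a\le b$ we have

$$
x_i\hat e_{a-1}\hat e_{b-1}=\sum_{p=1}^ae_{a+b-p}\,\hat e_{p-1}-\sum_{p=b+1}^{a+b}e_{a+b-p}\,\hat e_{p-1}. \tag{A3}
$$

To see this, replace $p$ by $a+b+1-p$ in the second sum and use $e_k=\hat e_k+x_i\hat e_{k-1}$. The right-hand side becomes

$$
x_i\sum_{p=1}^a\big(\hat e_{p-1}\hat e_{a+b-p-1}-\hat e_{p-2}\hat e_{a+b-p}\big),
$$

which telescopes to the left-hand side.

Inserting (A3) in (A2) gives a relation $\sum_{p=1}^r\hat e_{p-1}\mathcal E_p=0$ for each $i$, with $\mathcal E_p$ independent of $i$. The $r$ polynomials $\prod_{k\ne i}(1+tx_k)$ are linearly independent, as one sees by evaluating them at the points $t=-1/x_j$. The matrix of their coefficients $\hat e_{p-1}$ is therefore invertible, and each $\mathcal E_p$ vanishes. Explicitly, for $1\le p\le r$,

$$
\Big(\big[c-(p-1)\theta\big]\partial_p+\sum_{a,b\ge p}e_{a+b-p}\,\partial_a\partial_b\Big)F=\delta_{p1}F+\sum_{a,b<p}e_{a+b-p}\,\partial_a\partial_bF. \tag{A4}
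$$

In each degree this is a polynomial identity valid on an open set, so it holds identically.

**Recursion.** Let $\sigma$ be a partition with parts at most $p$. Apply $\partial_\sigma=\prod_{a\in\sigma}\partial_a$ to (A4) and set $e_1=\dots=e_r=0$. A term with a prefactor $e_k$, $k\ge1$, survives only if one of the $m_k(\sigma)$ derivatives $\partial_k$ acts on that prefactor.

In the sum on the left, $a+b-p\ge p$, so only $a=b=p$ contributes. It gives $m_p(\sigma)\,\partial_p\partial_\sigma F(0)$. The sum on the right gives the sum in (8). Hence the numbers $\partial_\mu F(0)/F(0)$ obey (8) and equal $v_c(\mu)$. We conclude that $F=\zeta^{Nq}\kappa_qF_c$, which is (13). ∎

## Appendix B: Weights for junctions of size at most three

We verify (11). Writing $v(m_1,m_2,m_3)$ for $v_c(\mu)$, the cases $p=1,2,3$ of (8) are

$$
\begin{aligned}
(c+m_1-1)\,v(m_1,0,0)&=v(m_1-1,0,0),\\
(c-\theta+m_2-1)\,v(m_1,m_2,0)&=v(m_1+2,m_2-1,0),\\
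(c-2\theta+m_3-1)\,v(m_1,m_2,m_3)&=2v(m_1+1,m_2+1,m_3-1)+m_1v(m_1-1,m_2+2,m_3-1).
\end{aligned}
$$

The first two give $v(m_1,m_2,0)=1/[(c)_s(c-\theta)_{m_2}]$, which is (11) for $m_3=0$. We proceed by induction on $m_3$. All terms of the third equation have the same $s$, so its right-hand side is

$$
\frac{(s+2c-2\theta-1)_{m_3-1}\,\big[2(c-\theta+m_2+2m_3-1)+m_1\big]}{(c)_s\,(c-\theta)_{m_2+2m_3}\,(c-2\theta)_{m_3-1}}.
$$

The bracket equals $s+2c-2\theta+m_3-2$, the last factor of $(s+2c-2\theta-1)_{m_3}$. Dividing by $c-2\theta+m_3-1$ gives (11). ∎
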